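\documentclass[reqno,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{classthm}{Classification Theorem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}

\title[Godeaux surfaces with an involution: a short proof]{A short proof of the
classification of numerical Godeaux surfaces with an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calabri, Ciliberto and Mendes Lopes proved that a numerical Godeaux surface
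with an involution is birational to a double plane of Campedelli type, to a
double plane of Du Val type, or to a double cover of an Enriques surface.
They also determined the possible torsion groups in the last two cases.

We give a short proof of their theorem. We contract extremal rays on the nodal
quotient surface in order of increasing slope. One identity between
non-negative integers then gives both plane branch curves, with all their
multiplicities. The two statements on torsion come from an even set of four nodes.
\end{abstract}

\maketitle

\section{Introduction.}

A \emph{numerical Godeaux surface} is a minimal complex surface of general type
with $p_g=0$ and $K^2=1$. The first one was found by Godeaux in 1931, and
Campedelli soon proposed a second construction, as a double plane.
Miyaoka \cite{Mi} and Reid \cite{Re1} showed that the torsion group of these
surfaces is cyclic of order at most 5, and described those for which the order
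is at least 3. For order 2, see \cite{DR}.

Many of the known examples carry an involution. Keum and Lee \cite{KL} studied
such involutions when $|2K|$ has no fixed part. Calabri, Ciliberto and Mendes
Lopes \cite{CCM} settled the general case:

\begin{classthm}
Let $\sigma$ be an involution of a numerical Godeaux surface $S$. Then
$S\to S/\sigma$ is birationally equivalent to a double cover of one of three kinds.
\begin{enumerate}
\item \emph{Campedelli type.} The base is $\pp^2$. The branch curve is reduced
of degree $10$, with a quadruple point $q_0$ and five $[3,3]$-points
$q_1,\dots,q_5$. No conic contains $q_0,\dots,q_5$.
\item \emph{Du Val type.} The base is $\pp^2$. The branch curve is reduced and
consists of two lines $r_1\ne r_2$ and of a curve of degree $12$ having
\begin{itemize}
\item a quadruple point at $q_0=r_1\cap r_2$;
\item a $[4,4]$-point $q_i\in r_i$ with tangent $r_i$, for $i=1,2$;
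\item quadruple points $q_3,q_4,q_5$ and a $[3,3]$-point $q_6$.
\end{itemize}
No conic contains $q_1,\dots,q_6$.
\item \emph{Enriques type.} The base is an Enriques surface and the branch
curve has arithmetic genus $2$.
\end{enumerate}
The group $\Tors(S)$ is $\Z/2\Z$ or $\Z/4\Z$ for the Du Val type, and $\Z/4\Z$
for the Enriques type.
\end{classthm}

The statement is to be read as in \cite[Remark 5.2, Corollaries 6.9 and 7.6]{CCM}.
The points $q_i$ may be infinitely near, the branch curve may have further
inessential singularities, and the Enriques surface has five nodes, over which
the cover also ramifies. Propositions \ref{p:enr}, \ref{p:camp} and
\ref{p:duval} give the precise formulations.

The proof in \cite{CCM} examines the image of the bicanonical pencil and its
adjoint system, and then treats each case by different means. Type (1) rests on
a list of degenerate fibres. Type (2) needs a second adjunction and the main
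theorem of a separate paper \cite{CCM0} on even sets of four nodes. The torsion
in type (3) is found by proving that a pencil is irreducible, deforming the
surface, and applying a theorem of Catanese and Debarre \cite{CaDe} to an
\'etale cover. Mendes Lopes and Pardini \cite[\S3]{MP} later exhibited the
element of order 4, using that irreducibility result and the classification of
superelliptic systems on Enriques surfaces. For surfaces without a genus 2
pencil, Du Val models also arise in Borrelli's study \cite{Bo} of
non-birational bicanonical maps, which builds on the analysis of ruled models
by Xiao \cite{Xi}.

The aim of this paper is to prove the theorem without any of these results, and
without studying the bicanonical pencil or its adjoints. Section
\ref{s:quotient} contains the usual count showing that $S/\sigma$ has five
nodes. In section \ref{s:models} we run the minimal model program on this
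\emph{singular} surface, scaled by the divisor whose pull-back is $2K_S$. It
ends with an Enriques surface or with a conic bundle. In the latter case the
branch curve meets a fibre in $2n+4$ points, it has multiplicities $d_x+2$ at
the blown-up points $x$, and
\[
2=2nc+\sum_x d_x(n-d_x),\qquad c\ge0,\quad 0\le d_x\le n,
\]
where all the letters denote integers. The case $c>0$ is the Campedelli type
and the case $c=0$ is the Du Val type. In sections \ref{s:enr}--\ref{s:duval}
we write down the three covers. In section \ref{s:torsion} we derive both
torsion statements from one lemma.

Besides the basic theory of surfaces, we quote four results: the
Kawamata--Viehweg vanishing theorem, the cone theorem, the fact that a definite
even unimodular lattice has rank divisible by 8, and the theorem of Miyaoka and
Reid. The last one is used in \cite{CCM} as well.

Several ingredients are borrowed, although we prove them here. The count in
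section \ref{s:quotient} is that of \cite[\S\S3--4]{CCM}, where the method is
credited to Mendes Lopes and Pardini. The passage from $\F_3$ to $\F_1$ in
section \ref{s:camp} follows \cite[Lemma 6.6]{CCM}, and the torsion class in
section \ref{s:torsion} is the one of \cite[\S3]{MP}. Extremal contractions of
surfaces with rational double points were described by Morrison \cite{Mo}; for
the nodal rational surfaces that occur at the end, cf.\ \cite{DMP}. Ordering
the contractions by a polarization is a standard device, cf.\ \cite{Re2}.

\section{Notation and conventions.}

Surfaces are complex and projective. Linear and numerical equivalence are
written $\equiv$ and $\sim$. The torsion subgroup of $\Pic(X)$ is $\Tors(X)$,
and $\Num(X)$ is the group of divisors modulo $\sim$. A \emph{$(-m)$-curve} is
a smooth rational curve of self-intersection $-m$, and a \emph{node} is a
surface singularity of type $A_1$. The Hirzebruch surface $\F_a$ has a section
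$\Gamma$ with $\Gamma^2=-a$.

A birational morphism $W\to X$ of smooth surfaces is a sequence of blow-ups.
Its \emph{centres} are the points blown up; a centre is \emph{proper} if it is
a point of $X$, and infinitely near otherwise. For a centre $x$, we let $e_x$
be the total transform on $W$ of its exceptional curve. Thus $e_x^2=-1$ and
$e_xe_y=0$ for $x\neq y$. We write $e_i,e_i'$ for $e_{q_i},e_{q_i'}$. A divisor
on $X$ and its total transform are denoted by the same letter.

Multiplicities are virtual, as is customary when infinitely near points are
allowed: a curve $G\subset X$ has multiplicities $m_x$ at the centres if
$G-\sum m_xe_x$ is effective. An \emph{$[m,m]$-point} $q$ is given by
multiplicity $m$ both at $q$ and at a point $q'$ of its exceptional curve; $q'$
is the \emph{tangent} direction.

\section{The quotient surface.}\label{s:quotient}

From now on $S$ is a numerical Godeaux surface with an involution $\sigma$.
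Since $\chi(\OO_S)>0$, we have $q(S)=0$. Let $\epsilon\colon V\to S$ be the
blow-up of the $k$ isolated fixed points of $\sigma$, with exceptional curves
$G_1,\dots,G_k$. Let $\pi\colon V\to W$ be the quotient by the induced involution.

The surface $W$ is smooth, and $\pi$ is branched along a smooth divisor $B+C$.
Here $C=C_1+\dots+C_k$ is a sum of disjoint $(-2)$-curves with $\pi^*C_i=2G_i$.
There is a divisor $L$ with $2L\equiv B+C$ and
\begin{equation}\label{e:push}
\pi_*\OO_V=\OO_W\oplus\OO_W(-L).
\end{equation}
We put
\[
K=K_W,\qquad D=2K+B,\qquad N=K+L,
\]
so that $K_V\equiv\pi^*N$, $\pi^*D\equiv\epsilon^*(2K_S)$ and
\begin{equation}\label{e:even}
D+C\equiv 2N.
\end{equation}
In particular $D$ is nef, $D^2=2$ and $DC_i=0$.

We use the Kawamata--Viehweg theorem \cite[Theorem 2.64]{KM} in the following
form. If a divisor $M$ on $W$ is numerically the sum of a nef and big
$\Q$-divisor and of a $\Q$-divisor with smooth support and coefficients in
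$[0,1)$, then $h^i(K+M)=0$ for $i>0$.

\begin{prop}\label{p:five}
One has $p_g(W)=q(W)=h^0(N)=0$, $k=5$, $DK=0$ and $DB=2$.
\end{prop}

\begin{proof}
By \eqref{e:push}, $H^i(V,K_V)=H^i(W,N)\oplus H^i(W,K)$. This gives the first
assertion and $\chi(N)=0$, that is, $NK=N^2+2$. By \eqref{e:even},
$N^2=(1-k)/2$. Hence $DK=2NK=5-k$. The vanishing theorem applies to
$N\sim\frac12D+\frac12C$, and $D$ is nef, so
\[
0\le\chi(K+N)=\frac{5-k}{2},\qquad 0\le DB=D^2-2DK=2k-8.
\]
Since $N^2$ is an integer, $k$ is odd. Therefore $k=5$, and the rest follows.
\end{proof}

\section{Minimal models of the quotient.}\label{s:models}

We need the cone theorem for surfaces with nodes.

\begin{thm}[{\cite[Theorem 3.7]{KM}}]\label{t:cone}
Let $\bar X$ be a surface whose singularities are nodes. Its closed cone of
curves is the sum of the part where $K_{\bar X}\ge0$ and of the extremal rays
where $K_{\bar X}<0$. Each of these rays is spanned by an irreducible curve
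$\ell$ with $1\le -K_{\bar X}\ell\le4$. For each of them there is a morphism
$\varphi\colon\bar X\to T$ with connected fibres onto a normal projective
variety, which contracts exactly the curves in the ray. A line bundle of degree
zero on the ray is a pull-back from $T$.\qed
\end{thm}

A \emph{model} will be a smooth surface $X$ with a birational morphism $W\to X$
which, for each $i$, either contracts $C_i$ or is an isomorphism near $C_i$. Let
$B_X,C_X,D_X$ be the push-forwards of $B,C,D$; we keep the name $C_i$ for the
components of $C_X$. Push-forwards of nef divisors are nef, so $D_X$ is nef. By
\eqref{e:even},
\begin{equation}\label{e:parity}
D_XE \text{ and } C_XE \text{ have the same parity, for every divisor $E$ on $X$.}
\end{equation}

Let $\bar X$ be the nodal surface obtained by contracting $C_X$. For instance,
$\bar W=S/\sigma$. The divisors $K_X$ and $D_X$ are orthogonal to the components
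of $C_X$, so they come from Cartier divisors on $\bar X$, which we denote in the
same way. If $\ell\subset\bar X$ is an irreducible curve with proper transform
$E$, its pull-back is $E+\frac12\sum(EC_i)C_i$. Hence
\begin{equation}\label{e:square}
\ell^2=E^2+\tfrac12\sum(EC_i)^2 .
\end{equation}
By a \emph{ray} of $X$ we mean an extremal ray of $\bar X$ on which $K_X$ is
negative. If $\ell$ spans it, its \emph{slope} is $D_X\ell/(-K_X\ell)$.

\begin{lem}\label{l:step}
Let $X$ be a model such that $K_X$ is not nef. Then the slopes of its rays have
a minimum $s\geq 0$, and $D_X+sK_X$ is nef. A ray of slope $s$ with birational
contraction is spanned by the image of a $(-1)$-curve $E$ with $D_XE=s$.
Moreover $EC_X=0$ if $s$ is even, and $EC_X=1$ if $s$ is odd.
\end{lem}

\begin{proof}
By Theorem \ref{t:cone}, the slopes are non-negative elements of
$\frac1{12}\Z$, so the minimum exists. The divisor $D_X+sK_X$ is non-negative on
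all rays and on the part of the cone where $K_X\ge0$, so it is nef. If the
contraction of the ray spanned by $\ell$ is birational, then $\ell^2<0$. By
\eqref{e:square}, the proper transform $E$ has $E^2<0$. As $K_XE<0$, it is a
$(-1)$-curve, and \eqref{e:square} gives $EC_X\le1$. Now apply \eqref{e:parity}.
\end{proof}

\begin{prop}\label{p:mmp}
There is a model $g\colon W\to Y$ with the following properties, where
$d_x=De_x$ for each centre $x$ of $g$:
\begin{enumerate}[\rm(i)]
\item $d_x\ge0$, and $d_y\le d_x$ if $y$ is infinitely near to $x$;
\item the centres with $d_x$ odd come in pairs $q,q'$, with $q'$ on the
exceptional curve of $q$ and $d_q=d_{q'}$, and the divisors $e_q-e_{q'}$ are
exactly the curves $C_i$ contracted by $g$;
\item either $K_Y$ is nef, or $Y$ has a ray of least slope $n$ whose
contraction is not birational, and $d_x\le n$ for all $x$.
\end{enumerate}
\end{prop}

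\begin{proof}
Start with $X=W$. If $K_X$ is nef, stop. Otherwise choose a ray of least slope
$s$, and stop if its contraction is not birational. If it is birational,
contract the curve $E$ of Lemma \ref{l:step}. When $s$ is odd, the curve $C_i$
which meets $E$ becomes a $(-1)$-curve, and we contract it too. The result is a
new model $X'$.

The total exceptional divisors of $X\to X'$ are $E$ and, for $s$ odd, $E+C_i$.
The degree of $D_X$ on each of them is $s$. The divisor $D_{X'}+sK_{X'}$ is nef,
being the push-forward of a nef divisor, so all slopes of $X'$ are at least $s$.
We repeat the construction with $X'$. The Picard number drops at each step, so
the process ends, and the last model has the stated properties.
\end{proof}

We fix such a model $Y$ and let $r$ be the number of components of $C_Y$. By
(ii), exactly $2(5-r)$ of the $d_x$ are odd. On $W$ we have
\begin{equation}\label{e:classes}
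K\equiv K_Y+\sum e_x,\qquad D\equiv D_Y-\sum d_xe_x,\qquad
B= B_Y-\sum(d_x+2)e_x .
\end{equation}
The equality $DK=0$ becomes
\begin{equation}\label{e:linear}
\sum d_x=-D_YK_Y .
\end{equation}
The next statement is the core of the classification.

\begin{thm}\label{t:three}
One of the following holds:
\begin{enumerate}
\item $Y=\F_a$, $r=0$ and $D_Y\equiv F-K_Y$, where $F$ is a fibre. Ten of the
$d_x$ are equal to $1$, and the others vanish.
\item $Y$ is ruled over $\pp^1$, $r=4$ and $D_Y\equiv-2K_Y$. Up to renumbering,
the singular fibres are $C_i+2E_i+C_{i+2}$ for $i=1,2$, where $E_i$ is a
$(-1)$-curve. The non-zero $d_x$ are $2,2,2,1,1$.
\item $Y$ is an Enriques surface, $r=5$ and all the $d_x$ vanish.
\end{enumerate}
\end{thm}

\begin{proof}
If $K_Y$ is nef, then \eqref{e:linear} shows that $D_YK_Y=0$ and that all $d_x$
vanish. So $r=5$ and $D_Y^2=2$. Since $K_Y^2\ge0$, the Index Theorem gives
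$K_Y\sim0$. As $p_g(Y)=q(Y)=0$, we are in case (3).

Otherwise let $\varphi\colon\bar Y\to T$ be the contraction in Proposition
\ref{p:mmp}, (iii). The $\Q$-divisor $D_Y+nK_Y$ is nef and comes from $T$. If
$T$ is a curve, a general fibre $F$ has $K_YF=-2$ and $D_YF=2n$, and
\[
D_Y+nK_Y\sim cF,\qquad c\ge0 .
\]
If $T$ is a point, then $D_Y+nK_Y\sim0$ and we set $c=0$. In both cases
\eqref{e:classes} gives $D+nK\sim cF+\sum(n-d_x)e_x$. Intersecting with $D$, we find
\begin{equation}\label{e:key}
2=2nc+\sum d_x(n-d_x).
\end{equation}
Every term on the right is non-negative, and $n>0$.

\smallskip
\emph{Step 1: $T$ is a curve.} Suppose that $T$ is a point. Then $-K_Y$ is nef
and big, so $Y$ is rational, with Picard number $r+1$ and $K_Y^2=9-r$. The class
$K_Y$ and the components of $C_Y$ are pairwise orthogonal and span a sublattice
of finite index in the unimodular lattice $\Pic(Y)$. So $2^r(9-r)$ is a square.
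Since $r\le5$, this leaves $r=0$, $Y=\pp^2$, and $r=1$, $Y=\F_2$. Applying
\eqref{e:parity} to a line or to a fibre, we get $n\in\frac23\Z$ or
$n\in\frac12+\Z$, respectively. Thus each odd $d_x$ contributes at least
$\frac13$ to \eqref{e:key}. There are at least eight of them, a contradiction.

\smallskip
\emph{Step 2: the ruling.} Since $q(Y)=0$, we have $T=\pp^1$ and $Y$ is
rational. As $C_YF=0$, the number $n$ is an integer by \eqref{e:parity}.
Intersecting with a section, we see that $c$ is an integer too.

Every curve $\ell$ in the ray has $\ell^2=0$, so the fibres of $\varphi$ are
irreducible. Hence a singular fibre of $Y\to\pp^1$ consists of some components
of $C_Y$ and of one more curve $E$, necessarily a $(-1)$-curve. By
\eqref{e:square}, $\sum(EC_i)^2=2$, so the fibre has the form $C_i+2E+C_j$. It
follows that there are $r/2$ singular fibres and that $K_Y^2=8-r$. If $r>0$,
then $n=D_YE$ is even by \eqref{e:parity}.

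\smallskip
\emph{Step 3: the solutions of \eqref{e:key}.} If $c>0$, then $n=c=1$. Hence
$r=0$ and $d_x\le1$ for all $x$. This is case (1).

If $c=0$, then \eqref{e:linear} reads $\sum d_x=n(8-r)$. By \eqref{e:key}, some
$d_x$ lies strictly between $0$ and $n$. Since $n$ divides $\sum d_x$, at least
two of them do. Each contributes at least $n-1\geq1$ to \eqref{e:key}. Therefore
$n=2$, exactly two of the $d_x$ are equal to $1$, and the others are $0$ or $2$.
Then $r=4$ and $\sum d_x=8$, so three of the $d_x$ are equal to $2$. This is
case (2).
\end{proof}

In the next three sections we show that these cases give the types with the
same number in the Classification Theorem. We let $Z$ be the sum of the $e_x$
with $d_x=0$. By \eqref{e:classes} the branch curve has multiplicity 2 at these
centres; they account for its inessential singularities. Note that, for any
birational morphism $h\colon W\to X$ onto a smooth surface, $\pi$ is
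birationally equivalent to a double cover of $X$ branched along the reduced
curve $h_*(B+C)$.

\section{On the Enriques type.}\label{s:enr}

\begin{prop}\label{p:enr}
In case $(3)$ of Theorem \ref{t:three}, $S$ is birational to a double cover of
the Enriques surface $Y$ branched along $B_Y+C_1+\dots+C_5$. The curve $B_Y$ is
reduced, disjoint from the $C_i$, and of arithmetic genus $2$.
\end{prop}

\begin{proof}
The morphism $g$ is an isomorphism near $C$, and $B_Y\equiv D_Y-2K_Y\equiv D_Y$.
So $B_Y^2=2$ and $p_a(B_Y)=2$.
\end{proof}

The following lemma will be needed for the torsion.

\begin{lem}\label{l:four}
In case $(3)$, the sum of some four of the $C_i$ is divisible by $2$ in $\Num(Y)$.
\end{lem}

\begin{proof}
The lattice $\Lambda=\Num(Y)$ is even and unimodular of signature $(1,9)$. The
classes $v_0=D_Y$ and $v_i=C_i$ are pairwise orthogonal, with $v_0^2=2$ and
$v_i^2=-2$ for $1\le i\le5$. Call a subset $I\subseteq\{0,\dots,5\}$ \emph{even}
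if $\sum_{i\in I}v_i\in2\Lambda$. The whole set is even by \eqref{e:even}.

Suppose that no other non-empty subset is even. Let $M$ be the intersection of
$\Lambda$ with the $\Q$-span of the $v_i$. Every $z\in M$ satisfies
$2z=\sum\pm(zv_i)v_i$. So $M$ is generated by the $v_i$ and by
$\frac12\sum v_i$, and $|\det M|=2^6/4=16$. The orthogonal projection $\Lambda'$
of $\Lambda$ to $M^\perp\otimes\Q$ is therefore negative definite of rank 4 and
determinant $1/16$. The projection of $z\in\Lambda$ has square
\[
z^2-\tfrac12(zv_0)^2+\tfrac12\sum_{i=1}^5(zv_i)^2,
\]
which is an integer because $\sum_{i=0}^5zv_i$ is even. Doubling the form on
$\Lambda'$, we obtain a definite even unimodular lattice of rank 4. This is
impossible, since the rank of such a lattice is divisible by 8
\cite[Chapter V, \S2]{Se}.

So there is an even subset $I$ which is neither empty nor the whole set. Its
complement is also even, and we may assume $0\notin I$. Then
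$(\frac12\sum_{i\in I}v_i)^2=-|I|/2$ is an even integer, and $|I|=4$.
\end{proof}

\section{On the Campedelli type.}\label{s:camp}

In this section we are in case (1) of Theorem \ref{t:three}. The centres with
$d_x=1$ form five pairs $q_i,q_i'$, and on $W$ we have
\begin{equation}\label{e:camp}
C_i=e_i-e_i'\quad(1\le i\le5),\qquad D\equiv F-K+Z.
\end{equation}

\begin{lem}\label{l:a=1}
The morphism $g\colon W\to\F_a$ can be chosen so that $a=1$ and \eqref{e:camp}
still holds.
\end{lem}

\begin{proof}
The divisor $D_Y\equiv2\Gamma+(a+3)F$ is divisible by 2 by \eqref{e:even}, and
$0\le D_Y\Gamma=3-a$. So $a=1$ or $a=3$. Assume $a=3$. No $q_i$ lies on
$\Gamma$, since otherwise $D$ would be negative on the proper transform of
$\Gamma$. Let $P$ be the set of indices $i$ such that $q_i$ is proper. For
$i\in P$, the morphism $g$ factors through the blow-up $Y_i$ of $Y$ at $q_i$ and
$q_i'$.

Suppose that, for some $i\in P$, the point $q_i'$ is not the direction of the
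fibre. On $Y_i$ this fibre becomes a chain $E+C_i+E'$, where $E,E'$ are
$(-1)$-curves and $E$ meets $\Gamma$. We contract $E$ and $C_i$ instead of $E'$
and $C_i$. The self-intersection of $\Gamma$ becomes $-1$, so we reach $\F_1$.
Only $e_i$ and $e_i'$ have changed, and their difference is still $C_i$.

It remains to exclude that $q_i'$ is the direction of the fibre for every
$i\in P$. The reduced curve $B_Y\equiv6\Gamma+16F$ has $B_Y\Gamma=-2$. So
$B_Y=\Gamma+B'$, with $\Gamma\not\subset B'$, $B'\Gamma=1$ and $B'F=5$. For
$i\in P$, the divisor $B'-3(e_i+e_i')$ on $Y_i$ is effective by
\eqref{e:classes}. It has degree $-1$ on the proper transform $F-e_i-e_i'$ of
the fibre through $q_i$, so $B'$ contains that fibre. As $B'\Gamma=1$, the points
$q_i$ with $i\in P$ all lie on one fibre $F_0$, and on $W$
\[
F_0\ge\sum_{i\in P}(e_i+e_i')\ge2\sum_{i\in P}e_i' .
\]
If $j\notin P$, then $q_j$ is infinitely near to some $q_i$ with $i\in P$, by
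Proposition \ref{p:mmp}, (i). As $C_i=e_i-e_i'$ is irreducible, $q_j$ is in fact
infinitely near to $q_i'$, and $e_j'\le e_i'$. Thus
$\sum_{j=1}^5e_j'\le5\sum_{i\in P}e_i'\le3F_0$. But \eqref{e:even} gives
$N\equiv\Gamma+3F_0-\sum_{j=1}^5e_j'$, which contradicts $h^0(N)=0$.
\end{proof}

\begin{prop}\label{p:camp}
In case $(1)$ there is a birational morphism $h\colon W\to\pp^2$ which contracts
$C$ and such that, with $H$ the class of a line,
\[
B\equiv10H-4e_0-3\sum_{i=1}^5(e_i+e_i')-2Z,\qquad
|2H-e_0-\dots-e_5|=\emptyset .
\]
Hence $S$ is of Campedelli type.
\end{prop}

\begin{proof}
Take $a=1$ and contract $\Gamma$ to a point $q_0\in\pp^2$. Then $F\equiv H-e_0$
and $K\equiv-3H+e_0+\sum(e_i+e_i')+Z$. By \eqref{e:camp},
$D\equiv4H-2e_0-\sum(e_i+e_i')$, which gives the class of $B=D-2K$. Finally,
$N-C\equiv\frac12(D-C)\equiv2H-e_0-\dots-e_5$, and $h^0(N-C)\le h^0(N)=0$.
\end{proof}

\section{On the Du Val type.}\label{s:duval}

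\begin{prop}\label{p:duval}
In case $(2)$ of Theorem \ref{t:three} there is a birational morphism
$h\colon W\to\pp^2$ which contracts $C_3,C_4,C_5$, maps $C_1,C_2$ onto distinct
lines $r_1,r_2$, and is such that, with $H$ the class of a line,
\begin{gather*}
C_i\equiv H-e_0-e_i-e_i'\quad(i=1,2),\qquad |2H-e_1-\dots-e_6|=\emptyset,\\
B\equiv12H-4e_0-4\sum_{i=1}^2(e_i+e_i')-4(e_3+e_4+e_5)-3(e_6+e_6')-2Z .
\end{gather*}
Hence $S$ is of Du Val type.
\end{prop}

\begin{proof}
In each singular fibre of $Y$, contract $E_i$ and then one of the curves
$C_i,C_{i+2}$. This gives a morphism $Y\to\F_a$. The two choices in one fibre
differ by an elementary transformation, so we can make $a$ odd. Since
$-K_Y\equiv\frac12D_Y$ is nef, $a\le2$. Thus $a=1$, and we contract $\Gamma$ to
a point $q_0\in\pp^2$.

After renumbering, $C_1$ and $C_2$ map to distinct lines $r_1,r_2$ through
$q_0$. For $i=1,2$, the curves $C_{i+2}$ and $E_i$ are the exceptional curves of
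a point $q_i$ on $r_i$ and of the direction $q_i'$ of $r_i$ at $q_i$. Let
$q_3,q_4,q_5$ be the centres of $g$ with $d_x=2$, and let $q_6,q_6'$ be those
with $d_x=1$. Then
\[
C_i\equiv H-e_0-e_i-e_i',\quad C_{i+2}=e_i-e_i'\quad(i=1,2),\qquad C_5=e_6-e_6',
\]
and $-K_Y\equiv3H-e_0-\sum_{i=1}^2(e_i+e_i')$. Substituting $D_Y\equiv-2K_Y$ and
$B_Y\equiv-4K_Y$ in \eqref{e:classes}, we obtain the class of $B$, and also
$N-C\equiv\frac12(D-C)\equiv2H-e_1-\dots-e_6$. As before, $h^0(N-C)=0$.
\end{proof}

\begin{rem}
The Picard number of $W$ is at most that of $V$, which is 14. So $Z$ has at most
2, 3 and 4 summands in cases (1), (2) and (3), respectively. These are the
bounds on the inessential singularities found in \cite{CCM}.
\end{rem}

\section{On the torsion.}\label{s:torsion}

\begin{thm}[Miyaoka \cite{Mi}, Reid \cite{Re1}]\label{t:tors}
The torsion group of a numerical Godeaux surface is cyclic of order at most $5$.\qed
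\end{thm}

\begin{lem}\label{l:tors}
If there is $A\in\Pic(W)$ with $2A\sim C_1+\dots+C_4$, then $\Tors(S)$ has a
subgroup of order $2\,|\Tors(W)|$.
\end{lem}

\begin{proof}
We work in $\Tors(V)\cong\Tors(S)$. By Proposition \ref{p:five}, $DL=1$. If
$M\in\Pic(W)$ and $DM=0$, then $M-L$ is not effective, and \eqref{e:push} gives
\begin{equation}\label{e:h0}
h^0(V,\pi^*M)=h^0(W,M).
\end{equation}
In particular, $\pi^*$ is injective on $\Tors(W)$.

The class $\eta=\pi^*A-G_1-\dots-G_4$ satisfies $2\eta\in\pi^*\Tors(W)$, because
$2A-C_1-\dots-C_4$ is numerically trivial and $q(W)=0$. It suffices to show that
$\eta\notin\pi^*\Tors(W)$. Suppose that $\eta=\pi^*\tau$ with $\tau\in\Tors(W)$.
Then $\pi^*(A-\tau)\equiv G_1+\dots+G_4$, so $|A-\tau|\ne\emptyset$ by
\eqref{e:h0}. A divisor in this system has degree $-1$ on each of
$C_1,\dots,C_4$, so it contains them. The residual divisor is effective and
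numerically equivalent to $-\frac12(C_1+\dots+C_4)$, which is absurd.
\end{proof}

\begin{cor}\label{c:tors}
In case $(2)$ of Theorem \ref{t:three}, $\Tors(S)$ is $\Z/2\Z$ or $\Z/4\Z$. In
case $(3)$, it is $\Z/4\Z$.
\end{cor}

\begin{proof}
In case (2) we have $C_1+\dots+C_4\equiv2(F-E_1-E_2)$, so $|\Tors(S)|$ is even by
Lemma \ref{l:tors}. In case (3) the same lemma applies after renumbering, by
Lemma \ref{l:four}. Here $\Tors(W)=\Z/2\Z$, so $4$ divides $|\Tors(S)|$. We
conclude by Theorem \ref{t:tors}.
\end{proof}

Theorem \ref{t:three}, Propositions \ref{p:enr}, \ref{p:camp}, \ref{p:duval} and
Corollary \ref{c:tors} together prove the Classification Theorem.

\end{document}
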